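\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\def\as{\alpha_s}
\def\ee{e^+e^-}
\def\cK{{\cal K}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}
\def\cJ{{\cal J}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}
\def\vp{\varphi}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 1cm
\begin{center}
{\Large\bf Leading Order Coefficients of JADE Type\\
\medskip
Jet Algorithms for Any Number of Jets}
\end{center}
\bigskip

\begin{abstract}
We obtain the two highest powers of $\ln(1/y)$ in the leading order
coefficient of the JADE $n$-jet rate in $\ee$ annihilation, for every $n$ and
with full colour and flavour dependence. They follow from one nonlinear
equation in one variable, together with linear equations built on its
solution. The highest power was previously known up to six jets, with no
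recognised pattern, and the next one up to four jets. We also solve the
abelian case in closed form, bound the growth of the leading coefficients at
large $n$, and correct one six-jet coefficient in the literature.
\end{abstract}
\end{titlepage}

Bethke, Kunszt, Soper and Stirling parametrised the leading order coefficient
$A(y)$ of the 3-jet rate for the JADE type algorithms \cite{jade} as a
polynomial in $L=\ln(1/y)$, and corrected one of its parameters in an erratum
\cite{bkss}. This coefficient is the first member of the sequence
$$
f_{m+2}(y)=A_m(y)\left(\frac{\as}{2\pi}\right)^m+O(\as^{m+1})\ ,
\qquad A_1=A\ .
$$
Here $A_m$ is the tree level rate for $m+2$ partons with
$y_{ij}=2p_i\cdot p_j/Q^2>y$ for all pairs. It is the same in the E, E0 and p
schemes, since no partons are recombined. At small $y$,
\begin{equation}
A_m(y)=c_m L^{2m}+d_m L^{2m-1}+O(L^{2m-2})\ . \label{def}
\end{equation}

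The function $A_1$ is known exactly \cite{kl}. Brown and Stirling \cite{bs}
found that the abelian parts of the $c_m$ do not exponentiate, because the
cuts couple all pairs of gluons. Catani obtained $d_2$, which Kramer and
Spiesberger tested numerically \cite{ks}. Leder \cite{leder} integrated
diagram by diagram to get $c_m$ up to six jets and the abelian part for seven
jets, and reported that he could see no pattern. Generating functions and
recursions for all multiplicities exist for the $k_T$ type algorithms
\cite{cdotw,gerwick}. Recent work on JADE jets avoids the coupling between
gluons by changing the order of clustering \cite{kim}. We know of no result
for general $m$ with the original cuts.

This note determines $c_m$ and $d_m$ for {\bf all} $m$. The idea is to follow
the energy of the {\it softest} parton in each branch of the cascade.
Table~1 gives the first values, with $d_m=d_m^0+(n_f/C_F)\,d_m^f$ and
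$T_R=1/2$. We reproduce ten of the eleven leading coefficients in
\cite{leder}, and both terms of $d_2^0$ quoted in \cite{ks}. The remaining one
is the $C_F^2C_A^2$ term for six jets, which is $33/560$ and not $643/11520$.
We confirm this below by a direct integration.\footnote{We compare with the
arXiv version of \cite{leder}. Note also that \cite{ks} uses $L=\ln y$.}

\begin{table}[ht]
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|c||c|c|c|c|c|}
\hline
 & jets & $C_F^m$ & $C_F^{m-1}C_A$ & $C_F^{m-2}C_A^2$ & $C_F^{m-3}C_A^3$
 & $C_F^{m-4}C_A^4$\\
\hline\hline
$c_1$ & 3 & 2 & & & &\\
$c_2$ & 4 & 3/2 & 1/6 & & &\\
$c_3$ & 5 & 31/45 & 5/18 & 1/36 & &\\
$c_4$ & 6 & 571/2520 & 4091/20160 & {\bf 33/560} & 107/20160 &\\
$c_5$ & 7 & 1093/18900 & {\bf 16771/181440} & {\bf 4867/90720}
 & {\bf 1691/129600} & {\bf 439/403200}\\
\hline
$d_1^0$ & 3 & --3 & & & &\\
$d_2^0$ & 4 & --6 & --29/18 & & &\\
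$d_3^0$ & 5 & {\bf --9/2} & {\bf --121/36} & {\bf --21/40} & &\\
$d_4^0$ & 6 & {\bf --31/15} & {\bf --44617/15120} & {\bf --3097/2520}
 & {\bf --911/6048} &\\
\hline
$d_2^f$ & 4 & 1/9 & & & &\\
$d_3^f$ & 5 & {\bf 7/30} & {\bf 1/36} & & &\\
$d_4^f$ & 6 & {\bf 11/54} & {\bf 29/420} & {\bf 103/15120} & &\\
\hline
\end{tabular}
\caption{The coefficients in equation (\ref{def}). Bold entries are new or
corrected.}
\end{center}
\end{table}

The general result is as follows. Let $r=C_F/C_A$, and let
$\vp(w)=w+w^3/2+\dots$ be the power series solution of
\begin{equation}
\vp'(w)=\vp(w)^2+\exp\int_0^w\frac{\vp(v)\,dv}{1-\frac12(w-v)\vp(v)}\ ,
\qquad \vp(0)=0\ . \label{phi}
\end{equation}
Define
\begin{align}
H(w,s)&=\frac{\vp(w)}{1-\frac12 s\vp(w)}\ , &
\tilde H(w,s)&=\exp\int_0^w H(v,w+s-v)\,dv\ , \label{H}\\
K(w,s)&=\frac{\kappa(w)}{[1-\frac12 s\vp(w)]^{2r}}\ , &
\tilde K(w,s)&=r\tilde H^r\!\int_0^w(\tilde H^{1-r}K)(v,w+s-v)\,dv\ ,
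\label{K}
\end{align}
where $\kappa$ solves the linear equation
$\kappa'=2r\vp\kappa+\tilde K(w,0)$ with $\kappa(0)=1$. Then
\begin{align}
\sum_{m\ge0}\frac{c_mL^{2m}}{(2C_A)^m}
&=\kappa(L/2)^2+2\int_0^{L/2}(K\tilde K)(w,L-2w)\,dw\ , \label{c}\\
\sum_{m\ge1}\frac{d_mL^{2m-1}}{(2C_A)^m}
&=2(KM)(L/2,0)+2\int_0^{L/2}(K\tilde M+\tilde KM)(w,L-2w)\,dw\ , \label{d}
\end{align}
with $c_0=1$. The functions $M$ and $\tilde M$ solve the linear equations
(\ref{J}) and (\ref{M}) below.

For $C_A=n_f=0$ the coefficients are
\begin{equation}
c_m=\frac{(2C_F)^m}{(2m)!}\sum_{j=0}^m\binom{2m}{2j}(2j-1)!!\;\omega_{m-j}\ ,
\qquad d_m=-3C_F\,c_{m-1}\ , \label{ab}
\end{equation}
where $(-1)!!=1$ and
$\sum_m\omega_mu^m=[1-\sum_{j\ge0}(-1)^j(2j-1)!!\,u^{j+1}]^{-1}$.
For $C_A,C_F>0$ they grow geometrically:
\begin{equation}
\lim_{m\to\infty}c_m^{1/m}=\frac{C_A}{\rho}\ ,\qquad
\frac{11}{3}\le\rho\le4\ , \label{growth}
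\end{equation}
where $\rho$ is a pure number, independent of the colour factors. The Durham
algorithm has $\rho=\pi^2/2$.

The derivation has one physical input, the standard coherent branching
approximation. All steps after the reduction to equations (\ref{P}) and
(\ref{cut}) are exact.

\medskip
\noindent{\bf Reduction to branching trees}\\
Coherent branching \cite{cdotw,cttw} gives the two highest powers of the soft
and collinear logarithms of the tree level cross section, after azimuthal
averaging. It expresses the cross section as a sum over pairs of binary trees,
rooted at the quark and the antiquark, with angles decreasing along each line.
A vertex with opening angle $\theta$ has the weight
$(\as/2\pi)\,P(z)\,dz\,d\eta$. Here $\eta=-\ln\sin^2(\theta/2)>0$ and $P$ is
the lowest order splitting function.

Let $\zeta=\ln(1/z)$, where $z$ is the energy fraction of the gluon in
$q\to qg$, or of the softer daughter in a gluon splitting. On functions that
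vary over distances of order $L$ in $\zeta\ge0$, and up to relative order
$1/L^2$, the measure $P\,dz$ acts as $d\zeta$ times
\begin{equation}
2C_F\big[1-\tfrac34\delta(\zeta)\big]\ ,\qquad
2C_A\big[1-\tfrac{11}{12}\delta(\zeta)\big]\ ,\qquad
\tfrac13n_f\,\delta(\zeta) \label{P}
\end{equation}
for $q\to qg$, $g\to gg$ and $g\to q\bar q$ respectively. The delta functions
have full weight at the end point. Their coefficients are the usual integrals
of the non-soft parts of $P$.

Assign $x=0$ to the primary quarks. At each vertex give the parent's $x$ to
one daughter and $x+\zeta$ to the other, so that
$x_i\simeq\ln(Q/2E_i)$. Suppose that the lines leading to partons $i$ and $j$
separate at the vertex $v$, with $\eta_v=0$ if they lie in different trees.
Since $y_{ij}=(2E_i/Q)(2E_j/Q)\sin^2(\theta_{ij}/2)$, the JADE cut becomes
\begin{equation}
x_i+x_j<t_v\equiv L-\eta_v\ . \label{cut}
\end{equation}

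We must check that this replacement preserves $d_m$. The cuts (\ref{cut})
bound polytopes of dimension $2m$ and linear size $L$. The difference between
$\ln(1/y_{ij})$ and $x_i+x_j+\eta_v$ is exponentially small, except in layers
where some $\zeta$, some $\eta$, or some difference of two $\eta$'s is of
order one. In a layer it is of order one, apart from integrable logarithms.
It therefore changes the outcome of a cut only within a distance of order one
from a face $x_i+x_j+\eta_v=L$. Layers are defined by homogeneous equations
and faces by inhomogeneous ones, so no face lies inside a layer. Their
intersections have volume $O(L^{2m-2})$. Within a layer the cuts depend on
azimuths only near these same intersections, so the azimuthal averaging is
also valid to this accuracy.

Thus $c_m$ is the sum over trees with no delta function from (\ref{P}), and
$d_m$ is the sum over trees with one. From now on we set $2C_A\as/2\pi=1$. The
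coupling can be restored by counting powers of $L$.

\medskip
\noindent{\bf Evolution equations}\\
Call the largest $x_i$ in a branch its {\it depth} $X$. By (\ref{cut}), two
branches that separate at $t$ pass all their mutual cuts if and only if
$X_1+X_2<t$. Their union has depth $\max(X_1,X_2)$. For measures on $X\ge0$ we
therefore define the commutative product
$$
(\cU\star_t\cV)(dX)=\iint\cU(dX_1)\,\cV(dX_2)\,\Theta(t-X_1-X_2)\,
\delta\big(X-\max(X_1,X_2)\big)\,dX\ .
$$

Let $\cK_t$ and $\cG_t$ be the depth distributions of branches started by a
quark and by a gluon at $x=0$. They include all branches that have $t_v<t$ at
every vertex and pass their internal cuts. For $t\le0$ both are a unit mass at
$X=0$. With $|\cdot|$ denoting total weight, the sum over all events is
\begin{equation}
Z(L)=|\cK_L\star_L\cK_L|\ . \label{Z}
\end{equation}

The cuts are invariant under $x_i\to x_i+\zeta$, $t_v\to t_v+2\zeta$. A gluon
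starting at $x=\zeta$ therefore has the distribution
$\cG^\zeta_t=T_\zeta\cG_{t-2\zeta}$, where $T_\zeta$ translates $X$ by
$\zeta$. Put
$$
(I\cU)_t=\int_0^\infty d\zeta\;T_\zeta\,\cU_{t-2\zeta}\ ,\qquad\cH=I\cG\ .
$$
Removing the widest-angle vertex of a branch gives, with $\nu=n_f/6C_A$ and
$\star=\star_t$,
\begin{equation}
\partial_t\cK=r\,\cK\star(\cH-\tfrac34\cG)\ ,\qquad
\partial_t\cG=\cG\star(\cH-\tfrac{11}{12}\cG)+\nu\,\cK\star\cK\ . \label{KG}
\end{equation}
Now apply $I$ to the second equation. The same invariance gives
$$
I[\cG\star\cH]=\int_{0<\zeta<\zeta'}d\zeta\,d\zeta'\;
\cG^\zeta\star\cG^{\zeta'}=\tfrac12\,\cH\star\cH\ .
$$
We expand in the number of delta functions, writing $\cH+\cJ$ and $\cK+\cM$
for the first two orders. From here on $\cH$, $\cK$ and $\cG$ denote the
leading order, at which $\cG$ equals $\cK$ with $r=1$. Then
\begin{align}
\partial_t\cH&=\tfrac12\,\cH\star\cH\ ,\qquad
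\partial_t\cK=r\,\cK\star\cH\ , \label{LL}\\
\partial_t\cJ&=\cJ\star\cH
+I\big[\nu\,\cK\star\cK-\tfrac{11}{12}\,\cG\star\cG\big]\ , \label{J}\\
\partial_t\cM&=r\,\cM\star\cH+r\,\cK\star(\cJ-\tfrac34\cG)\ . \label{M}
\end{align}
At $t=0$ we have $\cH=dX$ and $\cJ=\cM=0$. The first two orders of (\ref{Z})
are $|\cK\star\cK|$ and $2|\cK\star\cM|$.

\medskip
\noindent{\bf Solution}\\
The product becomes local if we fold the $X$ axis at $t/2$. For $w,s\ge0$ and
$t=2w+s$, define
$$
U(w,s)=\cU_t([0,w])\ ,\qquad
\tilde U(w,s)=\text{density of $\cU_t$ at $X=t-w$}\ .
$$
Two depths below $t/2$ always pass the cut. A depth $t-w$ above $t/2$ passes
exactly when its partner has depth below $w$. Hence $\cW=\cU\star\cV$ has
\begin{equation}
W=UV\ ,\qquad \tilde W=U\tilde V+\tilde UV\ . \label{prod}
\end{equation}
A product has no weight above $X=t$, so
\begin{equation}
|\cW_t|=W(t/2,0)+\int_0^{t/2}\tilde W(w,t-2w)\,dw\ . \label{mass}
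\end{equation}

The derivative $\partial_t$ at fixed $X$ acts as $\partial_s$ on $U$ and as
$\partial_w-\partial_s$ on $\tilde U$. The shift in $I$ lowers $w$ at fixed
$s$. Thus $I$ acts on both components of a product as an integral over the
first argument from $0$ to $w$. Likewise $G=\partial_wH$ and
$\tilde G=\partial_w\tilde H$.

At each order in the coupling, the densities of $\cH,\cK,\cJ,\cM$ are integrals
over $t$ of piecewise polynomials. They are therefore continuous across
$X=t/2$. Differentiating $U(w,0)=\cU_{2w}([0,w])$ then gives the matching
condition
\begin{equation}
\partial_wU=\tilde U+2\,\partial_sU\qquad\text{at }s=0\ . \label{match}
\end{equation}
At $w=0$, that is at $X=t$, no vertex is allowed. So $\tilde H(0,s)=1$, while
$\tilde K$, $\tilde J$ and $\tilde M$ vanish there.

The first equation of (\ref{LL}) now reads
$$
\partial_sH=\tfrac12H^2\ ,\qquad(\partial_w-\partial_s)\tilde H=H\tilde H\ .
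$$
With $\vp(w)=H(w,0)$ its solution is (\ref{H}), and (\ref{match}) becomes
(\ref{phi}).

The other three equations have the form
$\partial_t\cU=\sigma\,\cU\star\cH+\cS$, with $\sigma=r$, $1$ and $r$
respectively. In each case the source is known from the preceding equations.
Integrating along characteristics, with $D(w,s)=1-\frac12s\vp(w)$, we find
\begin{align*}
U(w,s)&=D^{-2\sigma}\Big[U(w,0)+\int_0^s(D^{2\sigma}S)(w,s')\,ds'\Big]\ ,\\
\tilde U(w,s)&=\tilde H^{\sigma}\int_0^w
\big[\tilde H^{-\sigma}(\sigma U\tilde H+\tilde S)\big](v,w+s-v)\,dv\ ,\\
\frac{d}{dw}U(w,0)&=\big[\tilde U+2\sigma\vp U+2S\big](w,0)\ .
\end{align*}
For $\cS=0$ and $U(0,0)=1$ this is (\ref{K}). For $U(0,0)=0$ it determines
$\cJ$ and then $\cM$. Equations (\ref{Z}), (\ref{prod}) and (\ref{mass}) now
give (\ref{c}) and (\ref{d}).

\medskip
\noindent{\bf Evaluation of the coefficients}\\
Write $U=\sum U_{ij}\,w^is^j/i!\,j!$, so that products become binomial
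convolutions. An equation $\partial_t\cU={\cal R}$, together with
(\ref{match}), becomes
\begin{equation}
U_{i,j+1}=R_{ij}\ ,\quad
\tilde U_{i+1,j}=\tilde U_{i,j+1}+\tilde R_{ij}\ ,\quad
U_{i+1,0}=\tilde U_{i0}+2R_{i0}\ . \label{rec}
\end{equation}
This fixes each total degree $i+j$ from the lower ones, so the number of
arithmetic operations is polynomial in $m$. By (\ref{mass}), the coefficient
of $(t/2)^N/N!$ in $|\cW_t|$ is $W_{N0}+\sum_j2^j\tilde W_{N-1-j,j}$.

We list the non-zero entries by increasing degree, and within each degree by
increasing $j$. For $H$ (degrees $1,3,\dots$) and $\tilde H$ (degrees
$0,2,\dots$) they are
\begin{align*}
H:&\quad 1;\ \ 3,1;\ \ 31,12,3;\ \ 673,276,90,18;\ \
25034,10592,3843,1080,180\ ,\\
\tilde H:&\quad 1;\ \ 1;\ \ 7,1;\ \ 121,25,3;\ \ 3850,944,173,18\ .
\end{align*}
Table~2 gives $K$ and $\tilde K$, in the notation
$[a_1,a_2,\dots]=a_1r+a_2r^2+\dots\,$. As a check, at $r=1$ its entries must
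reduce to $H_{i+1,j}$ and $\tilde H_{i+1,j}$.

\begin{table}[ht]
\begin{center}
\footnotesize
\begin{tabular}{|c|l||c|l|}
\hline
$i,j$ & $K_{ij}$ & $i,j$ & $\tilde K_{ij}$\\
\hline\hline
2,0 & [3] & 1,0 & [1]\\
1,1 & [1] & 3,0 & [1, 6]\\
4,0 & [7, 24] & 2,1 & [0, 1]\\
3,1 & [3, 9] & 5,0 & [8, 51, 62]\\
2,2 & [1, 2] & 4,1 & [1, 10, 14]\\
6,0 & [70, 301, 302] & 3,2 & [0, 1, 2]\\
5,1 & [31, 125, 120] & 7,0 & [149, 1026, 1761, 914]\\
4,2 & [12, 42, 36] & 6,1 & [28, 242, 434, 240]\\
3,3 & [3, 9, 6] & 5,2 & [3, 41, 79, 50]\\
8,0 & [1495, 7382, 11015, 5142] & 4,3 & [0, 3, 9, 6]\\
7,1 & [673, 3178, 4627, 2114] & 9,0 & [4985, 36319, 75030, 60823, 17502]\\
6,2 & [276, 1197, 1650, 720] & 8,1 & [1135, 9614, 20268, 16848, 5048]\\
5,3 & [90, 360, 450, 180] & 7,2 & [191, 2067, 4434, 3891, 1254]\\
4,4 & [18, 66, 72, 24] & 6,3 & [18, 303, 711, 687, 234]\\
10,0 & [55053, 298561, 547098, 411301, 110058] & 5,4 & [0, 18, 66, 72, 24]\\
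\hline
\end{tabular}
\caption{The quark coefficients needed up to seven jets, apart from
$K_{00}=1$.}
\end{center}
\end{table}

The resulting values of $2^m(2m)!\,c_m/C_A^m$ for $m=1,\dots,5$ are
\begin{gather*}
[8]\ ,\quad[16,144]\ ,\quad[160,1600,3968]\ ,\quad
[3424,38016,130912,146176]\ ,\\
[126432,\ 1515136,\ 6229760,\ 10733440,\ 6715392]\ .
\end{gather*}

For $d_m$, write $\cJ=\nu\cJ_r-\frac{11}{12}\cJ_1$. Here $\cJ_q$ solves
(\ref{J}) with the source $I[\cK\star\cK]$, evaluated with the colour ratio
$q$ in place of $r$. In degrees $2,4,6$ and $3,5$ respectively, (\ref{rec})
gives
\begin{align*}
J_q:&\quad 2,\ 1;\quad 15+14q,\ 6+6q,\ 2+2q;\\
&\quad 323+200q+240q^2,\ 135+84q+102q^2,\ 48+30q+36q^2,\ 12+8q+8q^2\ ,\\
\tilde J_q:&\quad 3+2q,\ 1;\quad 53+32q+36q^2,\ 14+8q+6q^2,\ 2+2q\ .
\end{align*}
Let $\beta_m$ and $\gamma_m(q)$ be the coefficients of
$(L/2)^{2m-1}/(2m-1)!$ in $2|\cK\star\cM|$ when the source in (\ref{M}) is
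$r\cK\star\cG$ and $r\cK\star\cJ_q$ respectively. Then
$$
d_m=\frac{(2C_A)^m}{2^{2m-1}(2m-1)!}
\Big[-\tfrac34\beta_m-\tfrac{11}{12}\gamma_m(1)+\nu\,\gamma_m(r)\Big]\ ,
$$
and the recursion yields
\begin{gather*}
\beta_1=[4]\ ,\qquad\beta_2=[16,96]\ ,\qquad\beta_3=[160,1408,2880]\ ,\\
\beta_4=[3424,35328,111392,111104]\ ,\\
\gamma_1=0\ ,\qquad\gamma_2=[8]\ ,\qquad\gamma_3=[80+64q,\ 608]\ ,\\
\gamma_4=[1648+1024q+1152q^2,\ 15680+9472q,\ 38656]\ .
\end{gather*}
This completes Table~1.

\medskip
\noindent{\bf The abelian case}\\
We derive (\ref{ab}) without using the evolution equations, in units
$2C_F\as/2\pi=1$. Give a gluon the coordinates $(a,b)=(x,x+\eta)$ if it comes
from the quark, and $(x+\eta,x)$ if it comes from the antiquark. It is
resolved from both quarks in the square $[0,L]^2$, where its weight is
$da\,db$. By (\ref{cut}), two gluons fail their mutual cut exactly when
$a+b'>L$ and $a'+b>L$.

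Represent a gluon by the subinterval of $[0,L]$ with end points $a$ and
$L-b$. Call it type~I if $a+b>L$, and type~II otherwise. The cuts then say
that type~I intervals are disjoint, and that no type~II interval lies inside a
type~I interval. Two type~II gluons are always resolved.

Fix the type~I intervals, with lengths $\ell_i$. The type~II gluons then range
independently over an area $\frac12L^2-\frac12\sum\ell_i^2$, and so they
exponentiate. The type~I intervals alternate with gaps, which makes their sum
a geometric series after a Laplace transform. Hence
$Z=e^{L^2/2}\,\Omega(L)$, with
$$
\int_0^\infty e^{-pL}\,\Omega(L)\,dL=
\Big[p-\int_0^\infty e^{-p\ell-\ell^2/2}\,d\ell\Big]^{-1}\ .
$$
Expanding in $1/p$ gives $\Omega=\sum\omega_mL^{2m}/(2m)!$, and with it the
formula for $c_m$.

A gluon from the delta function in (\ref{P}) has $x=0$. Its cuts against other
gluons follow from those of the quark. It therefore contributes the factor
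$-\frac34\cdot2L$, which gives $d_m=-3C_Fc_{m-1}$.

The first values are $\omega_m=1,1,0,2,-10,78,-746$. They reproduce the first
column of $c_m$ and $d_m^0$ in Table~1, and give $90037\,C_F^6/7484400$ for
the abelian part of $c_6$.

\medskip
\noindent{\bf Direct check of the six-jet coefficient}\\
The $C_F^2C_A^2$ term of $c_4$ comes from two primary gluon branches, which
contain either $3+1$ or $2+2$ gluons. Set $L=1$ and represent each branch by
the interval of its softest gluon. The same interval rules then apply. The
branch has depth $X=\min(a,b)$ and is attached at $t=1-|a-b|$.

Within a gluon branch the weight is flat in all the $x_i$ and $t_v$. Branches
with two and three gluons thus have the densities
$$
\mu_1=\int_0^X dx\,(t-X-x)_+\ ,\qquad
\mu_2=\tfrac12\mu_1^2+\int\limits_{\substack{0<x<x'<X\\ X+x'<t'<t}}
dx\,dx'\,dt'\,(t'-x-x')\ .
$$
The two terms of $\mu_2$ have the softest gluon inside and outside the
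narrower pair. Let $s$ be the length of the interval, and $w$ its distance
from the nearer end of $[0,1]$. Then
$$
\begin{array}{llll}
\text{I:}&\mu_1=\frac12w^2,&\mu_2=\frac7{24}w^4+\frac16w^3s,
&ab=(w+s)(1-w),\\[4pt]
\text{II:}&\mu_1=\frac12w^2+ws,&\mu_2=\frac7{24}w^4+w^3s+\frac34w^2s^2,
&ab=w(1-w-s).
\end{array}
$$
Over the intervals of either type,
$\int w^is^j=2^{-i}\,i!\,j!/(i+j+2)!$. The results below are in units of
$1/8!$.

A single gluon is unresolved from the branch on an area $ab$. The $3+1$ events
therefore give $\int\mu_2(1-ab)=140-95/4$.

The $2+2$ events give $\frac12(\int\mu_1)^2=35$ before the mutual cut, and two
classes must be removed. For overlapping type~I intervals, note that the
type~I density in the right end point $e$ is $e^3/6$ for $e<\frac12$ and
$\frac12(1-e)^2-\frac56(1-e)^3$ for $e>\frac12$. All type~I pairs then have
weight $35/16$ and the disjoint ones $25/32$, so we remove $45/32$. For nested
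intervals, the type~I intervals containing a given type~II interval have the
total weight $w^4/12+w^3(1-2w-s)/6$. Integrating this against $\mu_1$ removes
$43/32$.

Restoring $(2C_A)^4r^2=16\,C_F^2C_A^2$, we obtain
$$
\frac{16}{8!}\left(140-\frac{95}{4}+35-\frac{45}{32}-\frac{43}{32}\right)
=\frac{33}{560}\ ,
$$
in agreement with Table~1.

\medskip
\noindent{\bf Growth with the number of jets}\\
Let $w_*$ be the radius of convergence of $\vp$. We prove (\ref{growth}) with
$\rho=2w_*^2$. Write $\preceq$ for inequality coefficient by coefficient, and
$E[\vp]$ for the exponential in (\ref{phi}). By (\ref{rec}), the series $H$,
$\tilde H$, $K$ and $\tilde K$ have non-negative coefficients.

First we bound $w_*$. The right side of (\ref{phi}) is monotone for $\preceq$,
so by induction on the degree any sub- or supersolution bounds $\vp$. For
$\vp_c=w/(1-\xi)$ with $\xi=w^2/c$,
$$
\ln(\vp_c'-\vp_c^2)=\sum_{j\ge1}\big[2-(c-1)^j\big]\frac{\xi^j}{j}\ .
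$$
For $c=2$ this equals $\int_0^w\vp_2\preceq\ln E[\vp_2]$, so $\vp_2$ is a
subsolution. For $c\le2$,
$$
\frac{\vp_c(v)}{1-\frac12s\vp_c(v)}\preceq\frac{v}{1-v(v+s)/c}\ ,
\qquad\text{so}\qquad
\ln E[\vp_c]\preceq c\sum_{j\ge1}\frac{\xi^j}{j+1}\ .
$$
Thus $\vp_{11/6}$ is a supersolution if $(5/6)^j\le(j+12)/(6j+6)$ for all
$j\ge1$. This holds for $j\le9$ by inspection, and for $j\ge10$ because then
$(5/6)^j<1/6$. Hence $11/6\le w_*^2\le2$.

Next we bound $c_m$ from above. Dropping the cuts between different primary
branches gives $Z(L)\le\exp\big(2r\int_0^L\cH_t([0,t])\,dt\big)$ for the
leading series. Since $\cH_t$ is a positive measure, $H(v,s)\le\vp(v+s/2)$.
With (\ref{H}) this implies
$$
\cH_t([0,t])\le\vp(t/2)+\tfrac12t\exp\big[\tfrac12t\,\vp(t/2)\big]\ .
$$
So (\ref{c}) converges for $L<2w_*$, and $\limsup c_m^{1/m}\le C_A/\rho$.

For the lower bound put $\psi=\exp(-\int_0^w\vp)$. Then
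$$
-\psi''=\exp\int_0^w\big[H(v,w-v)-\vp(v)\big]dv\succeq1\ ,
$$
so that $1-\psi\succeq w^2/2$. The coefficients $u_m$ of $w^{2m}$ in
$1/\psi=\sum_j(1-\psi)^j$ are therefore positive, and they obey
$u_{m+m'}\ge u_mu_{m'}$. By Fekete's lemma $u_m^{1/m}$ has a limit. This limit
is at least $w_*^{-2}$, because $1/\psi\succeq\int_0^w\vp$. Finally,
$\vp=-\psi'/\psi\succeq w/\psi$ and
$Z(2w)\succeq\kappa(w)\succeq2r\int_0^w\vp$. Hence
$\liminf c_m^{1/m}\ge C_A/\rho$, which proves (\ref{growth}).

For the Durham algorithm the cut at a vertex is $2\max(X_1,X_2)<t$, so
$\tilde H=1$ and $\tilde K=0$. Equation (\ref{phi}) reduces to
$\vp'=\vp^2+1$, and $Z=\cos^{-4r}(L/2)$. This reproduces the known Durham
coefficients \cite{cdotw,leder} and gives $\rho=\pi^2/2$. The exponential in
(\ref{phi}) is what distinguishes the JADE gluon cascade from the Durham one.

\medskip
These results concern the leading order coefficients only. They contain no
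virtual corrections and are not a resummation of the jet rates. For SU(3) with
$n_f=5$ the ratios $d_m/c_m$ are about $-1.5$, $-4.9$, $-9.4$ and $-14.6$ for
three to six jets. At the values of $y$ commonly used in experiments, the two
terms of (\ref{def}) are therefore not enough for four or more jets. They fix
the small $y$ behaviour that any calculation of $A_m$ must have. The
parametrisation of $A(y)$ in \cite{bkss}, which covers $0.01\le y\le0.33$, is
unaffected.

\medskip
\noindent{\bf Acknowledgement}\\
The description of the JADE coefficients as volumes in logarithmic variables
is taken from \cite{bs,leder}, and the use of angular ordered generating
functions from \cite{cdotw}. The depth variable and the folding (\ref{prod})
are what is added here.

\end{document}
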